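\documentclass[11pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dx}{\,{\rm d}x}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the uniform estimates for Stokes equations in a domain with a small hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.~Lu proved that the $W^{1,p}$ estimate for the Stokes equations in a bounded domain of $\R^d$ with a hole of size $\e$ is uniform in $\e$ exactly when $d'<p<d$ or $p=2$. We give a short direct proof of both halves of this statement. The flow is compared with the flow in the domain without the hole. The energy inequality controls the difference near the hole, and duality controls it everywhere else. The argument needs only classical estimates in fixed bounded domains, and uses neither compactness nor the theory of exterior problems. It also allows holes of class $C^1$.
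\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the behavior, as $\e\to0$, of the Dirichlet problem
\begin{equation}\label{stokes}
\left\{\begin{aligned}
-\Delta v+\nabla\pi&=\dive G &&\text{in }\Om_\e:=\Om\setminus\e\overline T,\\
\dive v&=0&&\text{in }\Om_\e,\\
v&=0&&\text{on }\partial\Om_\e .
\end{aligned}\right.
\end{equation}
Here $0<\e<1$, and $\Om$ and $T$ are bounded $C^1$ domains in $\R^d$, $d\ge2$, normalized as in \cite{Lu} by
\[
0\in T\subset B_{1/2},\qquad B_1\subset\Om,\qquad\text{where } B_r:=\{|x|<r\}.
\]
We assume that $\R^d\setminus\overline T$ is connected, so that $\Om_\e$ is a domain. This is implicit in \cite{Lu}, since otherwise the mean value does not determine the pressure.

\subsection{Some notations}

For $1<q<\infty$ we put $q'=q/(q-1)$. We use the same symbols for spaces of scalar, vector and matrix valued functions. The functions in $L^q(O)$ with mean zero form the space $L^q_0(O)$, and
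\[
V^q(O):=\{\phi\in W_0^{1,q}(O):\ \dive\phi=0\}.
\]
Velocities, source terms and test functions are extended by zero whenever this is needed. Equations are understood in the sense of distributions. By density, $(w,\xi)\in W^{1,q}(O)\times L^q(O)$ satisfies $-\Delta w+\nabla\xi=\dive F$ with $F\in L^q(O)$ if and only if
\begin{equation}\label{weak}
\int_O(\nabla w+F):\nabla\phi\dx=\int_O\xi\,\dive\phi\dx\qquad\text{for all }\phi\in W_0^{1,q'}(O).
\end{equation}

\subsection{Known results in a bounded domain}

Apart from the Sobolev inequality and the interior estimates for biharmonic functions, we use the following two classical facts.

\begin{proposition}\label{classical}
Let $1<q<\infty$ and let $O\subset\R^d$ be a bounded domain.
\begin{itemize}
\item[{\rm(i)}] {\rm(\cite[Theorem 5.1]{DM}; see also \cite{GSS}.)} Suppose that $O$ is of class $C^1$. For each $F\in L^q(O)$ there is a unique pair $(w,\xi)\in V^q(O)\times L^q_0(O)$ with $-\Delta w+\nabla\xi=\dive F$ in $O$, and
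\[
\|\nabla w\|_{L^q(O)}\le C(q,O)\,\|F\|_{L^q(O)} .
\]
\item[{\rm(ii)}] {\rm(Bogovskii; \cite[Theorem III.3.1]{Galdi}.)} Suppose that $O$ is a finite union of Lipschitz domains. For each $g\in L^q_0(O)$ there is $b\in W_0^{1,q}(O)$ with
\[
\dive b=g,\qquad \|\nabla b\|_{L^q(O)}\le C(q,O)\,\|g\|_{L^q(O)} .
\]
\end{itemize}
\end{proposition}

We call $w$ in (i) \emph{the flow in $O$ with source $F$}. By scaling, neither constant changes when $O$ is dilated.

If $O$ is of class $C^1$ and $(w,\xi)\in W_0^{1,q}(O)\times L^q(O)$ satisfies $-\Delta w+\nabla\xi=\dive F$, with no condition on $\dive w$, then
\begin{equation}\label{inhom}
\|\nabla w\|_{L^q(O)}\le C(q,O)\big(\|F\|_{L^q(O)}+\|\dive w\|_{L^q(O)}\big).
\end{equation}
Indeed, if $b$ is given by (ii) with $g=\dive w$, then $w-b$ is the flow with source $F+\nabla b$.

\subsection{Main results}

For fixed $\e$, problem \eqref{stokes} is uniquely solvable by Proposition \ref{classical}(i). The question is how the constant depends on $\e$. The next two statements are Theorems 1.2 and 1.4 of \cite{Lu}, where $T$ is required to be of class $C^{2,\beta}$.

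\begin{theorem}\label{main}
Assume that $d'<p<d$, or that $p=d=2$. There is a constant $C=C(p,d,\Om,T)$ such that, for all $0<\e<1$ and $G\in L^p(\Om_\e)$, the solution $(v,\pi)\in W_0^{1,p}(\Om_\e)\times L^p_0(\Om_\e)$ of \eqref{stokes} obeys
\begin{equation}\label{est}
\|\nabla v\|_{L^p(\Om_\e)}+\|\pi\|_{L^p(\Om_\e)}\le C\,\|G\|_{L^p(\Om_\e)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
For every other $p\in(1,\infty)$ there are sources $G_\e$ with $\|G_\e\|_{L^p(\Om_\e)}\le1$ whose flows $v_\e$ in $\Om_\e$ satisfy $\|\nabla v_\e\|_{L^p(\Om_\e)}\to\infty$ as $\e\to0$.
\end{theorem}

For $d\ge3$ the proofs also give the exact order of the blow-up; see Remark \ref{rates}.

\subsection{Motivation and background}

Problem \eqref{stokes} arises in the homogenization of viscous flows, through the restriction operators of Tartar \cite{Tartar} and Allaire \cite{Allaire}. Lu \cite{Lu} used Theorem \ref{main} to extend Allaire's operator from $L^2$ to $L^p$, after treating the Laplacian in \cite{LuLap}.

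The only earlier proof of Theorem \ref{main} that we know is the one in \cite{Lu}. It splits the rescaled solution into an inner and an outer part, which gives \eqref{est} up to lower order terms. These terms are removed by a compactness argument, which ends with the uniqueness theorem of Kozono and Sohr \cite{KS} for the exterior Stokes problem. The proof of Theorem \ref{sharp} in \cite{Lu} uses further limiting arguments and, at the endpoints, the description of the kernel of the exterior problem.

For the Laplacian, Shen and Wallace \cite{SW} and Righi and Shen \cite{RS} later obtained estimates with explicit constants in domains with many holes. Their estimate around a single hole rests on the exterior theory of Amrouche, Girault and Giroire \cite{AGG}. Estimates of this type for the Stokes system in unbounded perforated domains are the subject of Wallace's thesis \cite{Wallace}.

Our proof starts from a device of the exterior theory: solve the problem without the obstacle, add a corrector of finite energy, and improve the corrector by local regularity. See \cite{AGG} and \cite[Section 2]{JY}, where this is done for scalar equations. We apply the device directly in the bounded domain, where the energy inequality is already uniform in $\e$, so that no limit has to be taken. One duality identity then carries the estimate from a neighborhood of the hole to the whole domain, without a bootstrap and without an outer problem.

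Several other ingredients are borrowed. The rescaling, the duality between $p$ and $p'$, and the use of the Sobolev inequality for the exponent $p'$ all occur in \cite{Lu}. Lemma \ref{lift} is the usual cut-off and Bogovskii form of the restriction operator; compare \cite{DFL}. The pressure is estimated by means of a uniformly bounded right inverse of the divergence in $\Om_\e$. Such inverses are known, for instance from the theory of John domains \cite{ADM} or from \cite[Appendix A]{Bravin} in the plane. We do not quote them, but obtain one from Proposition \ref{classical}(ii) by cutting a slit in $\Om$.

\medskip

Section \ref{sec:main} contains the proof of Theorem \ref{main} and Section \ref{sec:sharp} that of Theorem \ref{sharp}. The positive constants $C$ and $c$ depend only on $d$, $\Om$, $T$ and the exponents involved.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Reformulation}

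The substitution $(v,\pi,G)\mapsto(\e^{-1}v(\e\,\cdot),\pi(\e\,\cdot),G(\e\,\cdot))$ preserves the equations and multiplies the three norms in \eqref{est} by the same factor. We may therefore replace $\Om_\e$ by $D$, where
\[
U:=\Om/\e\supset B_1,\qquad D:=U\setminus\overline T .
\]
Proposition \ref{classical} holds in $U$ with the constants of $\Om$. By the Sobolev and H\"older inequalities,
\begin{equation}\label{sob}
\|\phi\|_{W^{1,q}(B_1)}\le C\,\|\nabla\phi\|_{L^q(U)}\qquad\text{for }\phi\in W_0^{1,q}(U),\quad 1<q<d .
\end{equation}
We also fix the sets
\[
B:=B_{3/4},\qquad A:=B\setminus\overline T,\qquad K:=\overline B\setminus B_{2/3},
\]
and a function $\chi\in C_c^\infty(B)$ equal to $1$ in $B_{2/3}$. None of these depends on $\e$.

Let $N_p=N_p(\e)$ be the norm in $L^p(D)$ of the map $G\mapsto\nabla v$, where $v$ is the flow in $D$ with source $G$. Then
\begin{equation}\label{dual}
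N_2\le1,\qquad N_p=N_{p'} .
\end{equation}
The first relation follows by testing \eqref{weak} with $v$. For the second, let $w$ be the flow in $D$ with source $H\in L^{p'}(D)$. Testing each equation with the other flow gives
\[
\int_DH:\nabla v\dx=-\int_D\nabla w:\nabla v\dx=\int_DG:\nabla w\dx .
\]

\subsection{Correction of a field near the hole}

\begin{lemma}\label{lift}
Let $1<q<\infty$, and let $\phi\in W_0^{1,q}(U)$ satisfy $\dive\phi=0$ in $T$. There is a field $Z\phi\in V^q(B)$ such that
\[
\phi-Z\phi\in W_0^{1,q}(D),\qquad \|\nabla Z\phi\|_{L^q(B)}\le C\,\|\phi\|_{W^{1,q}(B)} .
\]
\end{lemma}

\begin{proof}
The function $\dive(\chi\phi)$ has integral zero over $B$ and vanishes in $T$, so it belongs to $L^q_0(A)$. Let $b\in W_0^{1,q}(A)$ be the solution of $\dive b=\dive(\chi\phi)$ given by Proposition \ref{classical}(ii), and put $Z\phi:=\chi\phi-b$. This field lies in $V^q(B)$ and satisfies the estimate, and $\phi-Z\phi=(1-\chi)\phi+b\in W_0^{1,q}(D)$.
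\end{proof}

\subsection{Comparison with the flow without hole}

Given $G\in L^p(D)$, let $v$ and $u$ be the flows with source $G$ in $D$ and in $U$ respectively, and put
\[
h:=u-v\in V^p(U).
\]
If $\xi$ denotes the difference of the two pressures, then $-\Delta h+\nabla\xi=0$ in $D$. In particular
\begin{equation}\label{orth}
\int_U\nabla h:\nabla\phi\dx=0\qquad\text{for all }\phi\in V^{p'}(D).
\end{equation}

\begin{proposition}\label{key}
If $d\ge3$ and $2\le p<\infty$, then $\|\nabla h\|_{L^p(U)}\le C\,\|u\|_{W^{1,p}(B)}$.
\end{proposition}

\begin{proof}
Write $M:=\|u\|_{W^{1,p}(B)}$.

\smallskip
\emph{Step 1: the energy.} The field $h-Zu=(u-Zu)-v$ belongs to $V^p(D)$, which is contained in $V^{p'}(D)$ because $p\ge2$. Using it in \eqref{orth}, we find $\int|\nabla h|^2\dx=\int\nabla h:\nabla Zu\dx$. Hence
\[
\|\nabla h\|_{L^2(U)}\le\|\nabla Zu\|_{L^2(B)}\le C\,\|\nabla Zu\|_{L^p(B)}\le CM .
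\]

\emph{Step 2: near the hole.} Taking the divergence of $-\Delta h+\nabla\xi=0$ gives $\Delta\xi=0$. So $h$ is biharmonic in the shell $B_1\setminus\overline B_{1/2}\subset D$, which contains the compact set $K$. The interior estimates for biharmonic functions, \eqref{sob} with $q=2$, and Step 1 give
\[
\|h\|_{C^1(K)}\le C\,\|h\|_{L^2(B_1)}\le C\,\|\nabla h\|_{L^2(U)}\le CM .
\]
Thus $k:=\chi u+(1-\chi)h$ satisfies $\|\nabla k\|_{L^p(B)}\le CM$. The field $k-h=\chi v$ belongs to $W_0^{1,p}(A)$, and
\[
-\Delta(\chi v)-\nabla\xi=-\dive\nabla k,\qquad \dive(\chi v)=\dive k\qquad\text{in }A .
\]
By \eqref{inhom} in the fixed domain $A$, we have $\|\nabla(\chi v)\|_{L^p(A)}\le CM$. Since $h=k-\chi v$ and $v=0$ in $T$, it follows that
\[
\|\nabla h\|_{L^p(B)}\le CM .
\]

\emph{Step 3: the whole domain.} Let $H\in L^{p'}(U)$, and let $\phi$ be the flow in $U$ with source $H$. Since $p'\le2<d$, Lemma \ref{lift}, \eqref{sob} and Proposition \ref{classical}(i) give
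\[
\|\nabla Z\phi\|_{L^{p'}(B)}\le C\,\|\nabla\phi\|_{L^{p'}(U)}\le C\,\|H\|_{L^{p'}(U)} .
\]
We test the equation of $\phi$ with $h\in V^p(U)$, and then apply \eqref{orth} to $\phi-Z\phi\in V^{p'}(D)$:
\[
-\int_UH:\nabla h\dx=\int_U\nabla\phi:\nabla h\dx=\int_B\nabla Z\phi:\nabla h\dx .
\]
By Step 2 the last integral is at most $CM\|H\|_{L^{p'}(U)}$ in absolute value. As $H$ is arbitrary, the proposition follows.
\end{proof}

\subsection{End of the proof}

\subsubsection{The velocity}

By \eqref{dual} it suffices to consider $2<p<d$. In this range Proposition \ref{key}, \eqref{sob} and Proposition \ref{classical}(i) in $U$ give
\[
\|\nabla v\|_{L^p(D)}\le\|\nabla u\|_{L^p(U)}+C\,\|u\|_{W^{1,p}(B)}\le C\,\|\nabla u\|_{L^p(U)}\le C\,\|G\|_{L^p(D)} .
\]

\subsubsection{The pressure}

It remains to show that $\|\pi\|_{L^p(D)}\le C\|\nabla v+G\|_{L^p(D)}$. The following argument works for all $d\ge2$ and $1<p<\infty$, so it includes the case $p=d=2$.

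Let $\Sigma:=\overline B\cap\{x_d=0\}$. The slit domain $\Om\setminus\Sigma$ is connected, and it is the union of the three Lipschitz domains $\Om\setminus\overline B$ and $B_1\cap\{\pm x_d>0\}$. So Proposition \ref{classical}(ii) holds in its dilate $U':=(\Om\setminus\Sigma)/\e$ with a constant independent of $\e$. Given $g\in L^{p'}_0(D)$, extended by zero, we obtain
\[
\phi\in W_0^{1,p'}(U')\subset W_0^{1,p'}(U),\qquad\dive\phi=g,\qquad\|\nabla\phi\|_{L^{p'}(U)}\le C\,\|g\|_{L^{p'}(D)} .
\]
The field $\phi$ vanishes on $\Sigma/\e\supset\Sigma$, so integration in the variable $x_d$ gives $\|\phi\|_{L^{p'}(B)}\le C\|\nabla\phi\|_{L^{p'}(B)}$. By Lemma \ref{lift}, the field $\phi-Z\phi$ lies in $W_0^{1,p'}(D)$, has divergence $g$, and has gradient bounded in $L^{p'}$ by $C\|g\|_{L^{p'}(D)}$. Therefore \eqref{weak} yields
\[
\int_D\pi g\dx=\int_D(\nabla v+G):\nabla(\phi-Z\phi)\dx\le C\,\|\nabla v+G\|_{L^p(D)}\|g\|_{L^{p'}(D)} .
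\]
Since $\pi$ has mean zero and $g\in L^{p'}_0(D)$ is arbitrary, this is the required bound. Theorem \ref{main} is proved.\qed

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

We have to show that $N_p(\e)\to\infty$ as $\e\to0$. By \eqref{dual} we may assume that $p\ge d$ and $p>2$. The field
\[
\psi:=\big(\partial_2(x_2\chi),\,-\partial_1(x_2\chi),\,0,\dots,0\big)\in C_c^\infty(B)
\]
is divergence free and equals the unit vector $e_1$ in $B_{2/3}$.

Let $u\in C_c^\infty(U)$ be any divergence free field equal to $e_1$ in $B_{2/3}$. It is the flow in $U$ with source $G=-\nabla u$, and this source vanishes in $T$. Define $v$ and $h=u-v$ as before. Then $h-\psi=(u-\psi)-v\in V^{p'}(D)$, so \eqref{orth} gives
\begin{equation}\label{lower}
\|\nabla h\|_{L^2(U)}^2=\int_B\nabla h:\nabla\psi\dx\le C\,\|\nabla h\|_{L^p(U)}\le C\,(1+N_p)\,\|\nabla u\|_{L^p(U)} .
\end{equation}
On the other hand, $h=e_1$ in $T$. If $d\ge3$, then \eqref{sob} gives $\|\nabla h\|_{L^2(U)}\ge c$. If $d=2$, the rescaled embedding $W_0^{1,2}(\Om)\subset L^r(\Om)$ gives
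\[
|T|^{1/r}\le\|h\|_{L^r(U)}\le C\e^{-2/r}\|\nabla h\|_{L^2(U)}\qquad\text{for each }2\le r<\infty .
\]
It remains to choose $u$ with a small gradient.

\subsection{The case $p>d$}

Take $u(x)=\psi(\e x)$, for which $\|\nabla u\|_{L^p(U)}=C\e^{1-d/p}$. Then \eqref{lower} gives
\[
1+N_p\ge c\,\e^{d/p-1}\quad\text{if }d\ge3,\qquad 1+N_p\ge c\,\e^{2/p-1+4/r}\quad\text{if }d=2 .
\]
Both bounds tend to infinity, provided that $r$ is fixed with $4/r<1-2/p$.

\subsection{The case $p=d\ge3$}

Here we use a dyadic form of the classical logarithmic cut-off. Let $n$ be the largest integer with $2^{n-1}\le1/\e$, and take
\[
u(x)=\frac1n\sum_{j=0}^{n-1}\psi(2^{-j}x).
\]
The gradients of the functions $\psi(2^{-j}\,\cdot)$ are supported in the disjoint shells $2^jK\subset U$, and they all have the same $L^d$ norm. Hence $\|\nabla u\|_{L^d(U)}=Cn^{1/d-1}$, and \eqref{lower} gives
\[
1+N_d\ge c\,n^{1-1/d}\ge c\,|\log\e|^{1-1/d} .
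\]
Theorem \ref{sharp} is proved.\qed

\begin{remark}\label{rates}
For $d\ge3$ these lower bounds have the right order. Proposition \ref{key} reduces the upper bound to an estimate of $\|u\|_{L^p(B)}$, where $u$ is the flow in $U$. If $p>d$, Morrey's inequality in $\Om$ rescales to
\[
\|u\|_{L^\infty(U)}\le C\e^{d/p-1}\|\nabla u\|_{L^p(U)} .
\]
If $p=d$, we take $r=d+|\log\e|$ in the inequality
\[
\|u\|_{L^r(U)}\le C(d)\,r^{1-1/d}\,|U|^{1/r}\,\|\nabla u\|_{L^d(U)},\qquad r\ge d,
\]
which follows from \cite[Lemmas 7.12 and 7.14]{GT}. Thus, as $\e\to0$,
\[
N_p=N_{p'}\asymp\e^{d/p-1}\quad(p>d),\qquad N_d=N_{d'}\asymp|\log\e|^{1-1/d} .
\]
The same two factors appear in the local estimates for the Laplacian in \cite{SW,RS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADM} G.~Acosta, R.~G.~Dur\'an, M.~A.~Muschietti, Solutions of the divergence operator on John domains, \emph{Adv. Math.} 206 (2006), 373--401.

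\bibitem{Allaire} G.~Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I, \emph{Arch. Rational Mech. Anal.} 113 (1991), 209--259.

\bibitem{AGG} C.~Amrouche, V.~Girault, J.~Giroire, Dirichlet and Neumann exterior problems for the $n$-dimensional Laplace operator: an approach in weighted Sobolev spaces, \emph{J. Math. Pures Appl.} 76 (1997), 55--81.

\bibitem{Bravin} M.~Bravin, Ad hoc test functions for homogenization of compressible viscous fluid with application to the obstacle problem in dimension two, arXiv:2208.11166.

\bibitem{DFL} L.~Diening, E.~Feireisl, Y.~Lu, The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier--Stokes system, \emph{ESAIM Control Optim. Calc. Var.} 23 (2017), 851--868.

\bibitem{DM} M.~Dindo\v s, M.~Mitrea, The stationary Navier--Stokes system in nonsmooth manifolds: the Poisson problem in Lipschitz and $C^1$ domains, \emph{Arch. Ration. Mech. Anal.} 174 (2004), 1--47.

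\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GSS} G.~P.~Galdi, C.~G.~Simader, H.~Sohr, On the Stokes problem in Lipschitz domains, \emph{Ann. Mat. Pura Appl.} 167 (1994), 147--163.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{JY} R.~Jiang, S.~Yang, Some remarks on Riesz transform on exterior Lipschitz domains, arXiv:2405.00713.

\bibitem{KS} H.~Kozono, H.~Sohr, New a priori estimates for the Stokes equations in exterior domains, \emph{Indiana Univ. Math. J.} 40 (1991), 1--27.

\bibitem{LuLap} Y.~Lu, On uniform estimates for Laplace equation in balls with small holes, \emph{Calc. Var. Partial Differential Equations} 55 (2016); arXiv:1503.01103.

\bibitem{Lu} Y.~Lu, Uniform estimates for Stokes equations in a domain with a small hole and applications in homogenization problems, arXiv:1510.01678.

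\bibitem{RS} R.~Righi, Z.~Shen, Dirichlet problems in perforated domains, arXiv:2402.13021.

\bibitem{SW} Z.~Shen, J.~Wallace, Uniform $W^{1,p}$ estimates and large-scale regularity for Dirichlet problems in perforated domains, arXiv:2209.00192.

\bibitem{Tartar} L.~Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to E.~S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Lecture Notes in Physics 127, Springer, 1980.

\bibitem{Wallace} J.~R.~Wallace, \emph{Uniform Regularity Estimates for the Stokes System in Perforated Domains}, Ph.D. thesis, University of Kentucky, 2024.

\end{thebibliography}

\end{document}
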